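# Exact gravitons and photons on the Kodama state

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The gravitational excitations of the Kodama state have been known only approximately. We construct them exactly. For every wave vector and either helicity we give a functional of the full Ashtekar connection which solves all seven quantum constraints with $\Lambda>0$, and which is the Kodama state times a linearized graviton at first order. Nothing is expanded in the amplitude, the cosmological constant or the Planck length, and no symmetry is imposed. The functionals are holomorphic on an open set of analytic connections around de Sitter space. Coincident derivatives are defined by heat kernel smearing with minimal subtraction.

The construction extends to Einstein-Maxwell theory. Every state of finitely many gravitons and photons moving in a common direction is an exact solution. The frequency of these quanta is $\pm|\mathbf k|$, according to helicity, with no Planck scale correction. We make no claim about normalizability.

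## 1 Introduction

With a cosmological constant, the quantum constraints of general relativity in Ashtekar's variables [1] are solved by the exponential of the Chern-Simons invariant. This is the Kodama state $\Psi_K$ [2]. Smolin [3] proposed it as the ground state of quantum gravity, and a main piece of his evidence was that its excitations are gravitons on de Sitter spacetime. He showed this up to errors of order $l_{Pl}E$ and $\sqrt{G\hbar\Lambda}$, and posed the problem of finding the excited states exactly. For a scalar field he argued that the neglected terms modify the energy-momentum relation, and he suggested that the same would happen for photons.

Later work has clarified the linear theory. Witten [4] argued, by analogy with Yang-Mills theory, that one helicity has negative energy. Freidel and Smolin [5] found the linearized Lorentzian state non-normalizable, and Alexander, Bernardo, Kuntzleman and Pezzelle [6] have reopened that question with a different inner product. Other recent studies use linear perturbations [7] or minisuperspace [8]. Outside this line of work, the Wheeler-DeWitt equation has been solved asymptotically at large volume [9] and in plane symmetric reductions [10]. Known exact solutions of the unreduced constraints include Wilson loops at $\Lambda=0$ [11], knot invariants [12] and exponentials of local functionals [13]. To our knowledge none of these is a graviton of given momentum on de Sitter spacetime.

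Here we construct such states.

**Results for pure gravity**

- Each linearized graviton on the Kodama state, of any wavelength, is the first term of an exact solution $\Psi_K\,\mathcal G[A]$ of the Gauss, diffeomorphism and Hamiltonian constraints. The functional $\mathcal G$ is given by a convergent iteration, on a domain independent of the wavelength. It contains neither $G$ nor $\hbar$. (Section 6)
- Any entire function of finitely many $\mathcal G$'s with a common direction of motion gives another solution. For two different directions we compute the obstruction exactly. (Section 6)

**Results that include light**

- Both existence statements hold in Einstein-Maxwell theory, for gravitons and photons together, with the full gravitational back reaction. (Section 7)
- For both kinds of quanta, $\omega^2=\mathbf k^2$ exactly. (Section 8)

Two facts make this possible. First, the Hamiltonian constraint near the self-dual solutions involves only the eigenvalues of a certain matrix, and for our functionals this matrix is nilpotent. Second, our functionals are sums of contributions from two dimensional surfaces. Their coincident second derivatives then have power divergences but no finite part.

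Several ingredients are borrowed. The algebraic form of the constraint goes back to Capovilla, Dell and Jacobson [14]. The null curves of section 3, and the gravitational part of the one-form in section 4, come from the twistor theory of Penrose and Ward [15]. Conserved quantities of self-dual gravity have been obtained by inverse scattering [16] and, with $\Lambda\neq0$, from a Lax pair [17]. Variational problems for twistor curves are used in [18]. Those works concern self-dual backgrounds. What we add is a family of their conserved quantities which solves the quantum constraints of the full theory.

The paper has two parts. The first constructs the functionals and is classical. The second applies the quantum constraints to them.

# Part I. Null curves of the Ashtekar connection

## 2 The constraints near the self-dual solutions

We set $\hbar=1$ and write
$$\ell^2=8\pi G,\qquad h^2=\Lambda/3,\qquad g=\ell^2h^2 .$$
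Space is $\mathbb R^3$. The gravitational fields are the complex connection $A_a^i$ and the densitized triad $E^{ai}$, with $\{A,E\}=i\ell^2\delta$. The curvature is $F^i=dA^i+\frac12\epsilon^{ijk}A^j\wedge A^k$, and $F^i_{ab}=\epsilon_{abc}B^{ci}$. We also carry a Maxwell potential $\alpha_a$, with momentum $\Pi^a$ and magnetic field $b^a=\epsilon^{abc}\partial_b\alpha_c$. For pure gravity these are dropped.

The Gauss and diffeomorphism constraints are
$$\mathcal D_aE^{ai}=0,\qquad \partial_a\Pi^a=0,\qquad \epsilon_{abc}\left(E^{bi}B^{ci}+i\ell^2\Pi^bb^c\right)=0. \tag{1}$$
The Hamiltonian constraint of pure gravity is
$$\mathcal H=\epsilon_{abc}\epsilon_{ijk}E^{ai}E^{bj}\left(B^{ck}+h^2E^{ck}\right). \tag{2}$$
With the Maxwell field we use the polynomial form [19]
$$\mathcal H_{EM}=\det E\,\left[\mathcal H+\ell^2q_{ab}(\Pi^a\Pi^b+b^ab^b)\right],\qquad q_{ab}=\det E\,(E^{-1})_{ia}(E^{-1})_{ib}. \tag{3}$$

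Regard $E$ and $B$ as matrices with row index $a$. Where $B$ is invertible we can write
$$E=-h^{-2}B\,(1-gM), \tag{4}$$
so that the self-dual solutions have $M=0$. Then
$$\mathcal H=\frac{2g}{h^4}\det B\ \mathrm{tr}\left[\mathrm{adj}(1-gM)\,M\right]=\frac{2g}{h^4}\det B\,\left(e_1-2g\,e_2+3g^2e_3\right), \tag{5}$$
where $e_j$ are the elementary symmetric functions of the eigenvalues of $M$. The second equality holds because the trace is $-\partial_g\det(1-gM)$.

In particular $\mathcal H=0$ if $M\propto\nu\nu^T$ with $\nu\cdot\nu=0$. (All dot products are complex bilinear.) So we look for a functional whose gradient is proportional to $B\nu\nu^T$.

### The configuration space

In the flat slicing of de Sitter spacetime, with conformal time $\eta<0$, the connection is $c\,\delta^i_a$ with $c=-i/\eta$ [3]. We consider
$$A^i_a=c\,\delta^i_a+a^i_a(x), \tag{6}$$
where $a$ decays at infinity. The asymptotic value of $A$ serves as a clock. All nine components of $a$ are free.

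Fix any unit of length, and let $T_r=\{x\in\mathbb C^3:|\mathrm{Im}\,x|<r\}$. We take $a$ and $\alpha$ to be holomorphic on $T_4$, with finite norm
$$\|(a,\alpha)\|=\sup_{T_4}\ e^{|\mathrm{Re}\,x|}\left(|a|+|\alpha|\right).$$
We work in a sufficiently small ball $\mathcal B$ of this Banach space, on which $B$ is invertible in $T_3$. The time $\eta$ lies in any fixed compact interval of $(-\infty,0)$, or in a small complex neighborhood of it. Constants $K$ depend only on that interval.

## 3 A congruence of null curves

Choose a direction, which we take to be the $x^3$ axis. For any vector write $w^\pm=w^1\pm iw^2$. Null vectors near $n_0=\frac12(1,i,0)$ are multiples of
$$n(\zeta)=\left(\tfrac12(1+\zeta^2),\ \tfrac i2(1-\zeta^2),\ i\zeta\right).$$
With $n'=dn/d\zeta$, one checks that
$$n\cdot n=0,\qquad n'\times n=n,\qquad (n^-,n^3,n^+)=(1,i\zeta,\zeta^2),\qquad n\cdot w=\tfrac12w^++i\zeta w^3+\tfrac12\zeta^2w^-. \tag{7}$$
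It follows that $w\times n=(w\cdot n)\,n'-(w\cdot n')\,n$.

Introduce labels $\sigma\in\mathbb C^3$ and the operator $\bar\partial=\frac12(\partial_1+i\partial_2)=\partial/\partial\sigma^-$. We seek a map $X^a(\sigma)$ and an internal null vector $\nu^i(\sigma)$ such that
$$\bar\partial X^a=V^a,\qquad \bar\partial\nu+(A_aV^a)\times\nu=0, \tag{8}$$
where
$$v^a=B^{ai}\nu^i+b^a,\qquad V^a=v^a/v^-,$$
and the fields are evaluated at $X$. Thus the curves follow $v$, and $\nu$ is parallel transported along them. In de Sitter space a solution is $X=\sigma$, $\nu=\eta\,n_0$.

To solve (8) in general we use four unknowns $Z=(\zeta,p,U,W)$, defined by
$$\nu=\eta(1+p)\,n(\zeta),\quad X^-=\sigma^-,\quad X^3=\sigma^3+U+i\zeta\sigma^-,\quad X^+=\sigma^++W-i\zeta(2\eta+U)+\zeta^2\sigma^-. \tag{9}$$
Substitution turns (8) into $\bar\partial Z=R(\sigma,Z)$, with
$$\begin{aligned}
R_\zeta&=-n\cdot A_aV^a, & R_U&=V^3-i\zeta-i\sigma^-R_\zeta,\\
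R_p&=(1+p)\,n'\cdot A_aV^a,\qquad & R_W&=V^+-\zeta^2+(2i\eta+iU-2\zeta\sigma^-)R_\zeta+i\zeta R_U .
\end{aligned} \tag{10}$$
If $a$, $\alpha$ and their first derivatives vanish at $X$, then $V=n(\zeta)$, and (7) gives $R=0$ for every $Z$. This is the reason for the choice (9).

### Existence

We invert $\bar\partial$ with the Cauchy transform
$$(Cw)(\sigma)=\frac1\pi\int_{\mathbb R^2}\frac{d^2t}{t^+}\,w(\sigma-t),\qquad t=(t^1,t^2,0).$$
It uses only real translations, so it preserves holomorphy on a tube. Let $\mathcal Z$ be the space of holomorphic maps on $T_2$ with finite norm $\|Z\|=\sup(1+|\sigma^-|)|Z|$. If $|w|\le e^{-|\mathrm{Re}\,\sigma|/2}$, then $\|Cw\|\le K$.

On a small ball in $\mathcal Z$, equation (9) gives $|X-\sigma|\le K\|Z\|$, so $X$ maps $T_2$ into $T_3$. There, by Cauchy's estimates, the fields and their first two derivatives are bounded by $K\|(a,\alpha)\|e^{-|\mathrm{Re}\,x|}$. The denominator $v^-$ is close to $\eta c^2\neq0$. Now $R$ vanishes with the fields, and its explicit dependence on $\sigma^-$ is polynomial. Hence
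$$|R|+|\partial R/\partial Z|\le K\,\|(a,\alpha)\|\,e^{-|\mathrm{Re}\,\sigma|/2}. \tag{11}$$

If $\mathcal B$ is small enough, $Z\mapsto CR(Z)$ is therefore a contraction of the ball. Its fixed point solves (8) and obeys $\|Z\|\le K\|(a,\alpha)\|$. By Liouville's theorem on each plane $\sigma+\mathbb R^2$, it is the only small solution in $\mathcal Z$. The iterates are holomorphic in $(a,\alpha,\eta)$ and converge uniformly, so the solution is holomorphic in these variables too.

Shrinking $\mathcal B$, we can arrange that
$$|X-\sigma|\le\tfrac14,\qquad |\partial X/\partial\sigma-1|\le\tfrac14\qquad\text{on }T_{3/2}. \tag{12}$$
Another contraction, $\sigma\mapsto x-(X(\sigma)-\sigma)$, then shows that $X$ has a holomorphic inverse $\sigma(x)$ on $T_1$. We may thus regard $\nu$ and $v$ as fields on space.

## 4 A nonlinear Radon transform

For real $u$ define
$$Q(u)=\int_{\sigma^3=u+\eta}d\sigma^1d\sigma^2\left[\frac i2\,\bar\partial W+\alpha_a(X)V^a\right]. \tag{13}$$
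For any $f$ that is bounded and holomorphic in the strip $|\mathrm{Im}\,u|<2$, put
$$\chi_f=\int du\,f(u)\,Q(u). \tag{14}$$
The integrals converge by (11), and $\chi_f$ is holomorphic on $\mathcal B$. The choice $f=e^{iku}$ is allowed for every real $k$.

### The gradient

On the five dimensional space with coordinates $(x,\zeta,P)$, where $\nu=P\,n(\zeta)$, consider the one-form
$$\theta=P\,d\zeta+\nu\cdot A+\alpha .$$
Using $n'\times n=n$, its derivative is
$$d\theta=(dP-P\,n'\cdot A)\wedge(d\zeta+n\cdot A)+\tfrac12\epsilon_{abc}v^c\,dx^a\wedge dx^b .$$
Our solution is a map $\varphi(\sigma)=(X,\zeta,\eta(1+p))$ into this space. Its tangent $\bar\partial\varphi$ annihilates both factors of the first term, by (10). It annihilates the second term because $V\propto v$. Therefore
$$d\theta(\bar\partial\varphi,\,\cdot\,)=0,\qquad \theta(\bar\partial\varphi)=\alpha_aV^a .$$

Now vary $a$, $\alpha$ and $\eta$ at fixed $\sigma^1$, $\sigma^2$ and $u$, so that $\delta\sigma^3=\delta\eta$. For any family of maps and one-forms,
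$$\delta[\theta(\bar\partial\varphi)]-\bar\partial[\theta(\delta\varphi)]=(\delta\theta)(\bar\partial\varphi)+d\theta(\delta\varphi,\bar\partial\varphi).$$
In our case this reads
$$\delta(\alpha_aV^a)-\bar\partial[\theta(\delta\varphi)]=(\nu\cdot\delta A_a+\delta\alpha_a)V^a. \tag{15}$$

To evaluate $\theta(\delta\varphi)$, note that (9) gives $\delta X^-=0$ and
$$\begin{aligned}
\delta X^3&=\delta\eta+\delta U+i\sigma^-\delta\zeta,\\
\delta X^+&=\delta W-i(2\eta+U)\delta\zeta-i\zeta(2\delta\eta+\delta U)+2\zeta\sigma^-\delta\zeta .
\end{aligned}$$
In $n\cdot\delta X$ the terms containing $\sigma^-$ and $\delta\eta$ cancel. Since $i\eta c=1$, we are left with
$$\delta\zeta+c\,n\cdot\delta X=\frac c2\left[\delta W+i(\zeta\,\delta U-U\delta\zeta)\right].$$
Both $Z$ and $\delta Z$ are $O(|\sigma^-|^{-1})$, so
$$\theta(\delta\varphi)=-\frac i2(1+p)\left[\delta W+i(\zeta\,\delta U-U\delta\zeta)\right]+(\nu\cdot a_a+\alpha_a)\delta X^a=-\frac i2\,\delta W+O(|\sigma^-|^{-2}).$$
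Integrate (15) over a large disc. By Stokes' theorem the remainder drops out as the radius grows, and we find
$$\delta Q(u)=\int_{\sigma^3=u+\eta} d\sigma^1d\sigma^2\,(\nu\cdot\delta A_a+\delta\alpha_a)V^a. \tag{16}$$

Next multiply by $f$ and integrate over $u$. The integrand is holomorphic on $T_{3/2}$ and decays exponentially. This is so even for $\delta A^i_a=\delta c\,\delta^i_a$, because $\nu\cdot V$ vanishes with the perturbation. By Cauchy's theorem we may move the contour along straight lines from $\mathbb R^3$ to $X^{-1}(\mathbb R^3)$. Changing variables to $x$ gives
$$\delta\chi_f=\int_{\mathbb R^3}d^3x\,\left(J_f^{ai}\,\delta A^i_a+j_f^a\,\delta\alpha_a\right), \tag{17}$$
where
$$J_f^{ai}=s_f\,v^a\nu^i,\qquad j^a_f=s_f\,v^a,\qquad s_f=\left.\frac{f(\sigma^3-\eta)}{v^-\det(\partial X/\partial\sigma)}\right|_{\sigma=\sigma(x)} . \tag{18}$$

*Thus at $\alpha=0$ the gradient is $s_fB\nu\nu^T$, with one null vector field $\nu$ for all $f$.*

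### Invariance

The vector density $s_fv^a$ is the image under $X$ of $f(\sigma^3-\eta)\,\bar\partial$, which has zero divergence. Also $v^a\mathcal D_a\nu=0$ by (8). Hence
$$\partial_aj_f^a=0,\qquad \mathcal D_aJ_f^{ai}=0,\qquad \epsilon_{abc}\left(J_f^{bi}B^{ci}+j_f^bb^c\right)=s_f\,\epsilon_{abc}v^bv^c=0. \tag{19}$$

# Part II. The quantum theory

## 5 Regularization of the constraints

### 5.1 The operators

In the connection representation
$$\hat E^{ai}=\ell^2D^{ai},\qquad \hat\Pi^a=-iD^a,$$
where $D^{ai}$ and $D^a$ are the functional derivatives with respect to $A_a^i(x)$ and $\alpha_a(x)$. The Kodama state is
$$\Psi_K=e^{-S_{CS}/g},\qquad \delta S_{CS}/\delta A_a^i=B^{ai}.$$
We subtract from $S_{CS}$ its infinite background value, which depends only on $\eta$. Reference [3] has the opposite sign for $\hat E$. That amounts to $g\to-g$ and does not affect the solutions $\mathcal G$ of pure gravity.

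Products of derivatives at one point must be regulated [20]. As in [13, 21] we use a heat kernel,
$$\gamma_\rho(y)=(2\pi\rho^2)^{-3/2}e^{-y\cdot y/2\rho^2}.$$
We remove power divergences with the Pauli-Villars combination
$$\delta_\rho=\tfrac52\,\gamma_\rho-2\,\gamma_{\rho/2}+\tfrac12\,\gamma_{\rho/3}. \tag{20}$$
Its coefficients obey $\sum c_j=1$ and $\sum j\,c_j=\sum j^3c_j=0$. So it cancels terms in $\rho^{-1}$ and $\rho^{-3}$ and leaves finite terms unchanged.

For an expression $\Xi$, which may itself depend on $x$, we define
$$D(x)\,\Xi=\lim_{\rho\to0}\ \big(\text{derivative of }\Xi\text{ along the variation }\delta_\rho(\,\cdot-x)\big), \tag{21}$$
where the variation is made in the appropriate field component. This obeys the Leibniz rule. On a functional with a bounded continuous gradient it gives the ordinary functional derivative. In the constraints the factors act one after another, from right to left, each according to (21).

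Since $\delta_\rho(0)=0$ and $\partial\delta_\rho(0)=0$, we have
$$D(x)B(x)=0,\qquad D(x)\,b(x)=0. \tag{22}$$

### 5.2 The second derivative

We now show that the nonlocal quantities (18) have the same property:
$$D(x)J_f(x)=0,\qquad D(x)\,j_f(x)=0\qquad\text{throughout }\mathcal B. \tag{23}$$
Here $D$ is any component of either derivative.

*First step: the linearized problem.* Vary the fields by $\xi$, at fixed $\eta$. Then
$$\bar\partial\,\delta Z=\frac{\partial R}{\partial Z}\,\delta Z+S,\qquad S=\sum_{|m|\le1}w_m(\sigma)\,(\partial^m\xi)(X(\sigma)),$$
where $m$ is a multi-index and the $w_m$ are holomorphic, with polynomial growth. By (11) the matrix equation
$$\Omega=1+C\left(\frac{\partial R}{\partial Z}\,\Omega\right)$$
has a bounded holomorphic solution close to $1$. It satisfies $\bar\partial(\Omega^{-1}\delta Z)=\Omega^{-1}S$. As $\delta Z$ decays, Liouville's theorem gives
$$\delta Z=\Omega\,C(\Omega^{-1}S). \tag{24}$$

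*Second step: reduction to one integral.* Let $\sigma_0=\sigma(x)$. Since $v/v^-=\bar\partial X$, both $J_f(x)$ and $j_f(x)$ are functions of $\sigma_0$, $Z(\sigma_0)$ and $\partial Z(\sigma_0)$ alone. At fixed $x$ we have $\delta\sigma_0=-(\partial X/\partial\sigma)^{-1}\delta X$. Their variations are therefore linear combinations of $\delta Z(\sigma_0)$ and $\partial\,\delta Z(\sigma_0)$, with coefficients independent of $\xi$.

Take $\xi=\gamma_\rho(\,\cdot-x)$ in one component. Derivatives commute with $C$, so by (24) these variations are finite sums of integrals
$$I(\rho)=\int\frac{d^2t}{t^+}\,w(t)\,(\partial^m\gamma_\rho)(\Delta(t)),\qquad \Delta(t)=X(\sigma_0-t)-x,\qquad |m|\le2. \tag{25}$$
The functions $w$ and $\Delta$ are smooth and independent of $\rho$. By Cauchy's estimates their derivatives grow at most polynomially.

*Third step: parity.* Setting $t=\rho\tau$ gives $I(\rho)=\rho^{-2-|m|}\psi(\rho)$, where
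$$\psi(\rho)=\int\frac{d^2\tau}{\tau^+}\,w(\rho\tau)\,(\partial^m\gamma_1)\!\left(\frac{\Delta(\rho\tau)}{\rho}\right).$$
Because $\Delta(0)=0$, the argument $\Delta(\rho\tau)/\rho$ is smooth through $\rho=0$. By (12), $|\Delta(t)+t|\le|t|/4$, and so $\mathrm{Re}\,\Delta\cdot\Delta\ge\frac7{16}|t|^2$. For $|\rho|\le1$, each $\rho$ derivative of the integrand is then bounded by a polynomial in $|\tau|$ times $|\tau|^{-1}e^{-7|\tau|^2/32}$. Hence $\psi$ is smooth on $[-1,1]$.

The substitution $\tau\to-\tau$ shows that $\psi(-\rho)=(-1)^{|m|+1}\psi(\rho)$. So $I$ is odd in $\rho$, and Taylor's theorem gives
$$I(\rho)=I_3\,\rho^{-3}+I_1\,\rho^{-1}+O(\rho). \tag{26}$$
*There is no logarithm and no finite term.* The combination (20) removes the two poles, which proves (23). For fixed $x$ and $f$ the remainder is uniform on $\mathcal B$.

## 6 Gravitons as exact solutions

Let $\mathcal G_f=\chi_f|_{\alpha=0}$. For any entire function $\Phi$ of $N$ variables, consider
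$$\Psi=\Psi_K\ \Phi(\mathcal G_{f_1},\dots,\mathcal G_{f_N}). \tag{27}$$

The constraints (1) are of first order in $D$. They annihilate $\Psi_K$, and by (19) they annihilate each $\mathcal G_f$. So they annihilate $\Psi$.

For the Hamiltonian constraint, consider sums of expressions of the form
$$\Psi_K\times\big(\text{polynomial in }B(x),\,J_{f_r}(x)\big)\times\big(\text{a partial derivative of }\Phi\big).$$
By (22), (23) and the Leibniz rule, $\hat E(x)$ preserves this class and acts on it as
$$\hat E=-h^{-2}\Big(B-g\sum_rJ_{f_r}\partial_r\Big). \tag{28}$$
Here $\partial_r$ differentiates $\Phi$ in its $r$th argument. All the symbols in (28) commute. The quantum constraint is therefore the classical expression (5), applied to $\Phi$, with
$$M=\Big(\sum_rs_{f_r}\partial_r\Big)\,\nu\nu^T .$$
This matrix squares to zero, so $e_1=e_2=e_3=0$.

*Hence every state (27) is annihilated by all seven constraints, at every point of space and for every connection in $\mathcal B$. This holds for any ordering of the factors in $\mathcal H$.*

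### Identification of the quanta

Take $f=e^{iku}$. At $a=0$ we have $X=\sigma$, $V=n_0$ and $\nu=\eta n_0$, so (16) gives
$$\mathcal G_k=\eta\,e^{-ik\eta}\int d^3x\ e^{ikx^3}\,n_0^an_0^i\,a^i_a(x)+O(a^2). \tag{29}$$
The tensor $n_0n_0$ is symmetric, tracefree and transverse, with spin $+2$ about the axis. The first term of (29) is thus a linearized graviton, of the kind found in section 9 of [3].

By rotating both indices of $a$ together with its argument, we can replace the $x^3$ axis by any unit vector $\mathbf e$. The graviton then has momentum $\mathbf k=k\mathbf e$ and helicity $2\,\mathrm{sign}\,k$. The choices $\mathbf e=\pm\mathbf k/|\mathbf k|$, $k=\pm|\mathbf k|$ give both helicities for every $\mathbf k\ne0$.

The ball $\mathcal B$ is the same for all of these states. The estimates of section 5 are uniform over rotations and over bounded ranges of $k$. Since the constraints are linear, integrable superpositions over such ranges are also solutions. This gives exact one-graviton wave packets.

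Polynomials $\Phi$ give states of many gravitons with a common direction $\mathbf e$. For linearly independent $f_r$, distinct monomials give independent states, because their lowest order terms in $a$ are independent.

### Two directions

Let $\mathcal G_1$ and $\mathcal G_2$ be plane wave functionals with directions $\mathbf e_1$ and $\mathbf e_2$. Equation (28) still holds, now with
$$M=s_1\nu_1\nu_1^T\partial_1+s_2\nu_2\nu_2^T\partial_2 .$$
Here $e_1=e_3=0$, while $e_2=-\frac12\mathrm{tr}M^2=-s_1s_2(\nu_1\cdot\nu_2)^2\partial_1\partial_2$. Thus, exactly,
$$\hat{\mathcal H}\,(\Psi_K\,\mathcal G_1\mathcal G_2)=4\ell^4\det B\ s_1s_2\,(\nu_1\cdot\nu_2)^2\,\Psi_K. \tag{30}$$
At $a=0$ we have $s_1s_2\neq0$ and $|\nu_1\cdot\nu_2|=\frac12\eta^2\sin^2(\vartheta/2)$, where $\vartheta$ is the angle between the directions. *The product is a solution if and only if $\mathbf e_1=\mathbf e_2$.*

Three questions arise at this point.

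- **Does the regulator simply discard all second derivatives?**

  *No. If a second functional derivative has a bounded continuous kernel, (21) returns its value at coincident points. Equation (30) is a case in which the second order part of the constraint survives.*

- **Does the result depend on the flat metric in the Gaussian?**

  *No. Replace $\gamma_\rho(y-x)$ by $w(y)\gamma_\rho(\kappa(y))$. Let $w$ be a bounded holomorphic matrix, and let $\kappa$ be a holomorphic chart with $\kappa(x)=0$ and derivative uniformly close to $1$. This allows for a change of gauge and of coordinates. One again obtains integrals of the form (25), so (26) is unchanged in form.*

- **Are the states normalizable?**

  *We have not shown this, and nothing here answers the objections of [4, 5]. We have solved the constraints, which is the sense in which the Kodama state itself is exact.*

## 7 The inclusion of photons

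The Einstein-Maxwell analogue of the Kodama state is its product with the abelian Chern-Simons state discussed in [4],
$$\Psi_0=\Psi_K\,\exp\Big(-\tfrac12\int\alpha_ab^a\Big).$$
Let $\mathcal P_f$ be the part of $\chi_f$ linear in $\alpha$. By (17),
$$\mathcal P_f=\int d^3x\ j^a_f\big|_{\alpha=0}\ \alpha_a .$$
For $f=e^{iku}$ this is a circularly polarized photon, dressed by gravity to all orders:
$$\mathcal P_k=e^{-ik\eta}\int d^3x\ e^{ikx^3}\,n_0^a\,\alpha_a(x)+O(a\alpha). \tag{31}$$
We claim that
$$\Psi=\Psi_0\ \Phi(\mathcal G_{f_1},\dots,\mathcal G_{f_N},\mathcal P_{f_1},\dots,\mathcal P_{f_N}) \tag{32}$$
solves the constraints (1) and (3).

Equations (19) and (23) hold for all small $\alpha$, the latter with uniform limits. Replacing $\alpha$ by $t\alpha$ and using Cauchy's formula in $t$, we see that they hold order by order in $\alpha$. This disposes of (1). It also shows, as in section 6, that the momenta act through commuting symbols. It remains to check a polynomial identity in these symbols, which we may treat as complex numbers.

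Write $b=B\beta$, so that $J_f=s_fB(\nu+\beta)\nu^T$. Let a dot denote the part linear in $\alpha$, and let $\nu$ and $s_f$ now denote the values at $\alpha=0$. Since $\nu$ is null for every $\alpha$, we have $\nu\cdot\dot\nu=0$. The triad acts as in (4), and
$$M=r\,\nu\nu^T+s\,(\dot\nu+\beta)\nu^T+s\,\nu\dot\nu^T,\qquad \Pi=iB(\beta-s\nu),$$
where
$$s=\sum_f s_f\frac{\partial}{\partial\mathcal P_f},\qquad r=\sum_f\Big(s_f\frac{\partial}{\partial\mathcal G_f}+\dot s_f\frac{\partial}{\partial\mathcal P_f}\Big).$$

Put $\mu=s\,\nu\cdot\beta$. Then $M\nu=0$ and $\nu^TM=\mu\,\nu^T$. Moreover $M$ maps the plane $\nu^\perp$, which contains $\nu$, into the line spanned by $\nu$. So the eigenvalues of $M$ are $0,0,\mu$, and (5) gives
$$\mathcal H=\frac{2g}{h^4}\,\mu\det B. \tag{33}$$

For the Maxwell term let $L=1-gM$, and suppose first that $g\mu\neq1$. Then
$$\det L=1-g\mu,\qquad L^{-1}\nu=\nu,\qquad \nu^TL^{-1}=\frac{\nu^T}{1-g\mu}.$$
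From (3) and (4), for any vectors $w$ and $w'$,
$$q(Bw,Bw')=-h^{-2}\det B\,\det L\ (L^{-1}w)\cdot(L^{-1}w').$$
Hence
$$\ell^2\left[q(\Pi,\Pi)+q(b,b)\right]=\ell^2\,q\big(sB\nu,\ B(2\beta-s\nu)\big)=-\frac{2g}{h^4}\,\mu\det B. \tag{34}$$
This cancels (33). Since $\mathcal H_{EM}$ is polynomial, it vanishes for $g\mu=1$ as well.

*Thus every state (32) solves all the quantum constraints of Einstein-Maxwell theory with $\Lambda>0$.* This is a quantum counterpart of the classical fact that parallel beams of light do not attract [22].

## 8 The energy-momentum relation

To speak of a dispersion relation we must check that the momentum is exact and that the time dependence is forced.

Translate the fields by a small real vector $d$. Then $X(\sigma-d)+d$ and $\nu(\sigma-d)$ solve (8). In the variables (9) this shifts the argument of $Z$ and replaces $U$ by $U-i\zeta d^-$. The new solution still lies in $\mathcal Z$, so by uniqueness it is the one we constructed. Thus $Q(u)$ becomes $Q(u-d^3)$, and $\mathcal G_k$ and $\mathcal P_k$ are multiplied by $e^{ikd^3}$. They are exact eigenfunctions of momentum.

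The constraints at finite points would allow us to multiply a solution by any function of $\eta$. This freedom is removed by lapses that tend to a constant at infinity. On a state $\Psi_K\chi$, the $e_1$ term of (5), smeared with a lapse $\mathcal N$, differentiates $\chi$ along $\delta A\propto\mathcal N\,\mathrm{adj}(B)^T$. Such a variation changes the clock $c$. For the smeared term to be this derivative we need
$$\frac{\partial\chi}{\partial c}=\int d^3x\ \delta^i_a\,\frac{\delta\chi}{\delta A^i_a(x)}. \tag{35}$$
With (35), the smeared constraint is the Schrödinger equation in the time $\eta$. This is the same clock as is used in [3, 5], and the same condition applies with the Maxwell field present.

We proved (17) for variations of $\eta$ as well as of $a$, so all our states satisfy (35). They would cease to do so if multiplied by a nonconstant function of $\eta$. The phase $e^{-ik\eta}$ in (29) and (31) is therefore fixed by the full constraints. Since $Q$ contains neither $k$ nor $\ell$, nothing else in these functionals can depend on $\ell k$. *We conclude that*
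$$\omega=\pm|\mathbf k| \tag{36}$$
*exactly, where $\omega$ is the conformal frequency and the sign is that of the helicity.*

This has two consequences for the proposal of [3]. First, the errors of order $l_{Pl}E$ and $\sqrt{G\hbar\Lambda}$ are absent for these gravitons, and the photons have no energy dependent speed. We have not treated the scalar field, for which a modified relation was derived there.

Second, the negative frequency of one helicity persists in the full theory. Witten obtained (36) for the free gauge field, and argued from Poincaré invariance that it should survive interactions in Yang-Mills theory [4]. For gravity on de Sitter spacetime we now see that neither the nonlinear terms nor the quantum terms of the constraint remove it.

## 9 Conclusions and further developments

The Kodama state belongs to an infinite dimensional family of exact solutions of the unreduced quantum constraints. The family contains a graviton and a photon of every momentum and helicity, and all finite collections of such quanta moving in one direction.

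Several things remain to be done.

1. Our states are defined on a ball of analytic connections. Their continuation to large fields, where the congruence of section 3 may develop singularities, is open. So is the case of compact space.
2. We used minimal subtraction, with the limits taken one derivative at a time. We have not studied the algebra of the regulated constraints on general states, or prescriptions that give finite values to the poles in (26).
3. Quanta moving in different directions interact. Equation (30) gives the exact source term from which a perturbation theory for their scattering would start.
4. The reality conditions have not been imposed. In view of (36), any interpretation of the Kodama state as a ground state must explain why the exact negative frequency solutions are to be excluded.
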